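# Which functions are partition functions? An analytic Deligne theorem and the reconstruction of field theories without positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the functions on closed Riemannian manifolds that are partition functions of field theories in the sense of Segal and Stolz–Teichner. Neither positivity nor finite-dimensionality is assumed. A multiplicative function is a partition function exactly when it satisfies an exponential bound in the Fourier algebras of the symmetric groups. We deduce that, under a stability bound, being a partition function is preserved by analytic continuation. The main tool is an analytic analogue of Deligne's theorem on tensor categories: in any normed tensor category, morphisms whose Schur powers decay become nuclear after a base change. We also answer a question of Stolz and Teichner about the approximation property.

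## 1. Introduction

Following Segal, Stolz and Teichner [ST] define a Riemannian field theory as a symmetric monoidal functor from a bordism category to topological vector spaces. They express its value on a closed manifold as a trace pairing of operators. We solve the inverse problem: given numbers $Z(M)$, when do there exist spaces and operators that produce them?

Two cases were known.

* **Finite dimensions.** Deligne [De] constructs super fibre functors on rigid abelian tensor categories in which every object is killed by a Schur functor. Partition functions of finite-dimensional tensor models were characterized by Szegedy [Sz], Schrijver [Sc] and others. Whistler [Wh] recently settled the super case using Deligne's theorem. His criterion is an exponential bound on the ranks of connection matrices.
* **Positivity.** McNamara and Wang [MW] show that a reflection positive partition function comes from a unique unitary field theory. They use positivity to produce dualizable objects, and then apply the Doplicher–Roberts theorem [DR].

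A general field theory falls under neither case. Its operators can have infinite rank, need not have adjoints, and need not have eigenvectors.

### Setting

Let $\mathsf B$ be a small symmetric monoidal category with unit $I$. Passing to an equivalent category, we assume that it is strict and that its objects are the words in a set of *colours*. A *state* is a morphism $I\to X$, and a *costate* is a morphism $X\to I$. As in [ST], a morphism $f:X\to Y$ is *thick* if
$$f=(1_Y\otimes b)(t\otimes 1_X)$$
for a state $t:I\to Y\otimes W$ and a costate $b:W\otimes X\to I$.

We say that $\mathsf B$ *has collars* if each colour $Y$ comes with thick morphisms $c^Y_1,c^Y_2,\dots$ with target $Y$ and $\kappa^Y_1,\kappa^Y_2,\dots$ with source $Y$, such that every state $a$ and costate $b$ of a word $Y_1\cdots Y_k$ factor as
$$a=(c^{Y_1}_{n_1}\otimes\dots\otimes c^{Y_k}_{n_k})\,a',\qquad b=b'\,(\kappa^{Y_1}_{m_1}\otimes\dots\otimes \kappa^{Y_k}_{m_k}).\tag{1}$$

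The main example is the Riemannian bordism category of [ST], in any dimension. Its morphisms are disjoint unions of isometries and of bordisms with product metric near the boundary. The colours are the connected closed manifolds, and the collars are the cylinders $Y\times[0,1/n]$. Oriented and flat bordisms work in the same way. Every rigid symmetric monoidal category has collars, namely the identities.

Let $\mathsf{sTV}$ be the category of $\mathbb Z/2$-graded complete Hausdorff locally convex spaces and even continuous maps. It carries the completed projective tensor product and the Koszul sign rule. A *field theory* is a strong symmetric monoidal functor $E:\mathsf B\to\mathsf{sTV}$. Its *partition function* is the induced map $Z:\mathsf B(I,I)\to\mathbb C$. This map is *multiplicative*: $Z(1_I)=1$ and $Z(M\otimes M')=Z(M)Z(M')$.

Let $U,V$ be words of length $n$. A *gluing* $u:U\to V$ is an element $\sum u_\pi\pi\in\mathbb C[S_n]$ supported on the permutations that carry $U$ to $V$. Let $\|u\|_*$ be its operator norm in the regular representation. This is also its largest norm in any unitary representation. A *weight* is an arbitrary function $w$ from states and costates to $[0,\infty)$.

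**Definition.** A multiplicative function $Z$ is *moderate* if there is a weight $w$ such that
$$\Big|\sum_\pi u_\pi\, Z\big((b_1\otimes\dots\otimes b_s)\,\pi\,(a_1\otimes\dots\otimes a_r)\big)\Big|\le\|u\|_*\prod_i w(a_i)\prod_j w(b_j)\tag{M}$$
for all states $a_i$, costates $b_j$ and gluings $u$ for which the left side is defined. It is *stable* if this holds whenever $u$ is a single permutation.

Thus one glues a collection of pieces in all possible ways. Condition (M) says that the resulting function of the gluing has Fourier algebra norm at most a product of constants, one for each piece.

### Results

**Theorem A.** *Let $\mathsf B$ have collars, and let $Z:\mathsf B(I,I)\to\mathbb C$ be multiplicative. The following are equivalent.*

1. *$Z$ is the partition function of a field theory.*
2. *$Z$ is moderate.*
3. *$Z$ is the partition function of a field theory whose spaces are all nuclear Fréchet spaces.*

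Section 6 shows that the theory can be chosen to inherit continuity and holomorphy from $Z$ on families where $w$ is locally bounded. It also characterizes the partition functions of ungraded theories. Nuclear Fréchet spaces have the approximation property, so the obstruction to taking traces discussed in [ST, §2] can always be removed without changing $Z$.

Suppose that $\mathsf B$ has a reflection $\dagger$, meaning a contravariant monoidal involution that fixes objects and inverts permutations. Then $Z$ is *reflection positive* if the kernel $Z(a^\dagger a')$ on the states of each object is positive semidefinite. In that case permutations act unitarily on the associated Hilbert spaces. Cauchy–Schwarz gives (M) with
$$w(a)=Z(a^\dagger a)^{1/2},\qquad w(b)=Z(bb^\dagger)^{1/2}.\tag{2}$$
So Theorem A includes existence in the reflection positive case. We do not reprove the unitarity and uniqueness statements of [MW]. Without positivity, uniqueness is false, as the example below shows.

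Positivity is usually destroyed by making a coupling constant complex. Moderation survives.

**Theorem B.** *Let $\mathsf B$ have collars. Let $\Omega\subset\mathbb C$ be a connected open set containing a compact real interval $J$ of positive length. Let $Z_\tau$, $\tau\in\Omega$, be multiplicative functions such that each $Z_\tau(M)$ is holomorphic in $\tau$. Assume that:*

* *on each compact subset of $\Omega$, the $Z_\tau$ are stable with a common weight;*
* *for $\tau\in J$, the $Z_\tau$ are reflection positive, or more generally moderate with a common weight.*

*Then every $Z_\tau$, $\tau\in\Omega$, is the partition function of a field theory.*

For Riemannian manifolds, the first hypothesis follows from any locally uniform bound $|Z_\tau(M)|\le\exp\int_M\ell$, where $\ell$ is a continuous local function of the metric. No continuation of spaces or operators is assumed.

**Example.** On one-dimensional oriented topological bordisms, put $Z_\tau(M)=\tau^{\#\pi_0M}$. These functions are stable, locally uniformly in $\tau$. A field theory assigns to a point a finite-dimensional space $\mathbb C^{p|q}$, and its partition function is $Z_{p-q}$. So $Z_\tau$ is moderate exactly when $\tau\in\mathbb Z$. Thus stability cannot replace (M) in Theorem A, and the inequality (M) forces integrality.

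Both theorems rest on a result that involves neither bordisms nor duals.

A *normed tensor category* is a small $\mathbb C$-linear strict symmetric monoidal category with a seminorm on each morphism space, such that
$$\|gf\|\le\|g\|\|f\|,\qquad\|f\otimes g\|\le\|f\|\|g\|,$$
and such that identities and symmetries have seminorm at most $1$. It is *reduced* if $\operatorname{End}(I)=\mathbb C$ isometrically.

An *odd line* is an object $\Pi$ with $\Pi\otimes\Pi=I$ whose self-symmetry is $-1$. Put $\Pi^0=I$ and $\Pi^1=\Pi$. A *vector* of parity $\epsilon$ is a morphism $y:\Pi^\epsilon\to Y$, and a *covector* of parity $\epsilon$ is a morphism $\phi:X\to\Pi^\epsilon$. We call $y\phi$ a *rank one morphism*.

For a partition $\lambda\vdash n$, let $d_\lambda$ be the dimension of the corresponding irreducible $S_n$-module, and let $P_\lambda\in\mathbb C[S_n]$ be its central idempotent. For $K>0$ put
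$$f^\lambda=P_\lambda f^{\otimes n},\qquad |f|_K=\sup_{n\ge1,\ \lambda\vdash n}\big(d_\lambda^K\|f^\lambda\|\big)^{1/n}.$$
Finiteness of $|f|_K$ is our substitute for the vanishing of a Schur functor. Contractive tensor functors do not increase $|f|_K$.

**Theorem C (analytic Deligne theorem).** *Every reduced normed tensor category $\mathcal A$ has a contractive linear symmetric monoidal functor to a reduced normed tensor category $\mathcal A'$ with an odd line, in which the following holds.*

*If $K>4$ and $|f|_K<\infty$, then $f$ is a convergent sum of rank one morphisms,*
$$f=\sum_{j\ge1}y_j\phi_j,\qquad \|y_j\|\|\phi_j\|\le C_K|f|_K\,j^{3-K},$$
*where $C_K$ depends only on $K$. Conversely, if $f=\sum y_j\phi_j$ with $\sum(\|y_j\|\|\phi_j\|)^p<\infty$ and $0<p<1/2$, then $|f|_{1/p-2}<\infty$.*

The proof uses neither Deligne's theorem nor that of Doplicher and Roberts. It does borrow Deligne's idea of adjoining generic vectors and covectors. We combine this with Gelfand theory, Schur–Weyl asymptotics in the spirit of [KW], and the classical method of maximal determinants (see [GT]). Defining state spaces by limits over collars follows Kontsevich and Segal [KS].

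## 2. Adjoining enough vectors

Elements of $\mathbb C[S_n]$ commute with $f^{\otimes n}$. The formula $P_\lambda=\frac{d_\lambda}{n!}\sum\chi_\lambda(\pi)\pi$ and Cauchy–Schwarz show that the coefficients of $P_\lambda$ have absolute sum at most $d_\lambda$. Hence, in any normed tensor category,
$$\|P_\lambda\|\le d_\lambda,\qquad |hf|_K\le\|h\|\,|f|_K.\tag{3}$$

Write $S^nf=f^{(n)}$ and $\Lambda^nf=f^{(1^n)}$. Their seminorms are submultiplicative in $n$, so the limits below exist.

Suppose the category is reduced and has an odd line. Then $f\mapsto\Pi f:=1_\Pi\otimes f$ is an isometric involution, so $\operatorname{End}(\Pi)=\mathbb C$. Since $S_n$ acts on $\Pi^{\otimes n}$ by the sign character,
$$\|(\Pi f)^\lambda\|=\|f^{\lambda'}\|,\qquad |\Pi f|_K=|f|_K,\tag{4}$$
where $\lambda'$ is the transposed partition. Define
$$\delta_\epsilon(f)=\sup|\phi fv|,\qquad \delta(f)=\max(\delta_0(f),\delta_1(f)).$$
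The supremum runs over vectors $v$ and covectors $\phi$ of parity $\epsilon$ and seminorm at most $1$.

**Proposition 2.1.** *Every reduced $\mathcal A$ has a contractive linear symmetric monoidal functor to a reduced $\mathcal A'$ with an odd line, whose seminorms are norms, and in which:*

* **(S1)** $\|f^{\otimes n}\|=\|f\|^n$ *for every $f$.*
* **(S2)** $\lim\|S^nf\|^{1/n}\le\delta_0(f)$ *and* $\lim\|\Lambda^nf\|^{1/n}\le\delta_1(f)$ *for every $f$.*
* **(S3)** *All morphisms between $I$ and $\Pi$ vanish. Every vector $y$ satisfies $\|y\|=\sup|\phi y|$, where $\phi$ runs over covectors of the same parity and norm at most $1$.*

*Proof.* We use the following operation, which we call *specialization*. In a normed tensor category, the commutative algebra $R=\operatorname{End}(I)$ acts on all morphism spaces, and composition and tensor product are $R$-bilinear. Let $\chi:R\to\mathbb C$ be a contractive unital character. Divide every morphism space $H$ by $(\ker\chi)H$ and use the quotient seminorm. The result is a normed tensor category. It is reduced, because $\chi(r)=1$ implies $\|r\|\ge1$.

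*Step 1: an odd line.* Take as objects the pairs $(X,\epsilon)$ with $\epsilon\in\mathbb Z/2$. The morphisms $(X,\epsilon)\to(Y,\epsilon')$ are $\mathcal A(X,Y)$ if $\epsilon=\epsilon'$, and zero otherwise. Tensor componentwise and multiply the symmetry by $(-1)^{\epsilon\epsilon'}$. Then $(I,1)$ is an odd line. The objects will not change again.

*Step 2: treating one morphism.* Let $\mathcal C$ be reduced and let $f:X\to Y$ be a morphism in it. Define $\mathcal C^+$ to have the same objects, with
$$\mathcal C^+(U,V)=\bigoplus_{m,n\ge0}\mathcal C(U\otimes X^{\otimes m},\,V\otimes Y^{\otimes n})_{S_m\times S_n}.$$
The subscript denotes coinvariants for permutations of the extra inputs and outputs. Give each summand its quotient seminorm, and give the sum the $\ell^1$ seminorm.

To compose two morphisms, compose along the common object and carry the extra factors along. To tensor them, tensor in $\mathcal C$ and move all extra factors to the right. The axioms of a symmetric monoidal category hold up to the order of the extra factors, so they hold on coinvariants. The seminorm inequalities are inherited. Thus $\mathcal C^+$ is a normed tensor category containing $\mathcal C$ as its part of degree $(0,0)$.

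The identity of $X$, placed in degree $(1,0)$, is a vector $v:I\to X$. The identity of $Y$, placed in degree $(0,1)$, is a covector $\phi:Y\to I$. Both have seminorm at most $1$. The element $(\phi fv)^n$ is the class of $f^{\otimes n}$ in degree $(n,n)$. Averaging over $S_n\times S_n$ is contractive and factors through coinvariants, so
$$\|(\phi fv)^n\|\ge\|S^nf\|.$$

The Hausdorff completion of $\mathcal C^+(I,I)$ is a commutative Banach algebra with $\|1\|=1$. By Gelfand's spectral radius formula, it has a contractive character $\chi$ with
$$|\chi(\phi fv)|\ge\lim\|S^nf\|^{1/n}.$$
Specialize at $\chi$. The image of $f$ now satisfies the first inequality of (S2). It continues to do so after any further contractive tensor functor to a reduced category, since the scalar $\phi fv$ is unchanged and seminorms only decrease.

*Step 3: iteration.* A chain of reduced categories, joined by contractive tensor functors that are the identity on objects, has a reduced colimit. To form it, take the algebraic colimit and the infimum of the seminorms of representatives.

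Well-order the morphisms of our category and apply Step 2 to each in turn, taking colimits at limit ordinals. Repeat this whole procedure countably many times and take the colimit. Every morphism has now been treated. The second inequality of (S2) follows from the first, applied to $\Pi f$, by (4).

*Step 4: the spectral seminorm.* Replace $\|f\|$ by $\rho(f)=\lim\|f^{\otimes n}\|^{1/n}\le\|f\|$. This is subadditive, because
$$\|(f+g)^{\otimes n}\|\le\sum_k\binom nk\|f^{\otimes k}\|\|g^{\otimes(n-k)}\|.$$
It is submultiplicative for both products, it has $\rho(1_I)=1$, and it satisfies (S1). Divide by the morphisms with $\rho=0$ to obtain $\mathcal A'$. Property (S2) persists.

If $h$ is a morphism between $I$ and $\Pi$, naturality of the symmetry gives $h\otimes h=-h\otimes h$. So $h=0$ by (S1). An even vector has $S^ny=y^{\otimes n}$, and an odd vector has $\Lambda^ny=y^{\otimes n}$. The rest of (S3) therefore follows from (S1) and (S2). ∎

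## 3. Proof of Theorem C

We work in $\mathcal A'$. The first lemma shows that matrix coefficients control the norm.

**Lemma 3.1.** *If $|f|_K<\infty$, then $\|f\|\le\delta(f)^{K/(K+2)}\,|f|_K^{2/(K+2)}$.*

*Proof.* Fix $\eta>\delta(f)$. By (S2) there is $C\ge1$ such that $\|S^mf\|$ and $\|\Lambda^mf\|$ are at most $C\eta^m$ for all $m$.

Build the diagram of $\lambda\vdash n$ by adding its first row, the rest of its first column, the rest of its second row, and so on. This uses at most $2\sqrt n$ horizontal or vertical strips. Split $\{1,\dots,n\}$ into consecutive blocks of the corresponding sizes. Let $q\in\mathbb C[S_n]$ be the product of the symmetrizers of the row blocks and the antisymmetrizers of the column blocks. Then
$$\|qf^{\otimes n}\|\le C^{2\sqrt n}\eta^n.$$

By Pieri's rule and Frobenius reciprocity, the idempotent $q$ has some rank $r\ge1$ on the irreducible module $\lambda$. Schur's lemma gives
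$$P_\lambda=\frac{d_\lambda}{r}\,P_\lambda\,\frac1{n!}\sum_\pi\pi q\pi^{-1}.$$
With (3), this yields $\|f^\lambda\|\le d_\lambda^2C^{2\sqrt n}\eta^n$. We also have $\|f^\lambda\|\le d_\lambda^{-K}|f|_K^n$. A weighted geometric mean of these bounds eliminates $d_\lambda$:
$$\|f^\lambda\|\le C^{2\sqrt n}\big(\eta^K|f|_K^2\big)^{n/(K+2)}.$$

By (S1), $\|f\|^n\le\sum_{\lambda\vdash n}\|f^\lambda\|$, and there are $e^{O(\sqrt n)}$ partitions of $n$. Take $n$-th roots, let $n\to\infty$, and then let $\eta\to\delta(f)$. ∎

Fix a parity. Let $D_n$ be the supremum of $|\det(\phi_ifv_j)_{i,j\le n}|$ over vectors and covectors of that parity and norm at most $1$. Put $D_0=1$.

**Lemma 3.2.** $D_n\le(n^{1-K}|f|_K)^n$ *for $n\ge1$.*

*Proof.* By (4) we may assume that the parity is even. For $m\ge1$ consider
$$\xi=\Big(\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,v_{\pi(1)}\otimes\dots\otimes v_{\pi(n)}\Big)^{\otimes m}.$$
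It is the image, under an $S_{nm}$-equivariant map, of a vector in $(\mathbb C^n)^{\otimes nm}$ on which $GL_n$ acts by $\det^m$. Schur–Weyl duality gives $P_\lambda\xi=\xi$ for the rectangular partition $\lambda=(m^n)$. Hence
$$|\det(\phi_ifv_j)|^m=\big|(\phi_1\otimes\dots\otimes\phi_n)^{\otimes m}f^\lambda\xi\big|\le(n!)^m\,d_\lambda^{-K}\,|f|_K^{nm}.$$
The hook formula gives $d_\lambda=(nm)!\prod_{i=0}^{n-1}i!/(m+i)!$, so $d_\lambda^{1/m}\to n^n$ as $m\to\infty$. Take $m$-th roots and use $n!\le n^n$. ∎

**Lemma 3.3.** *Suppose $|f|_K\le1$. For every $N\ge1$ there is a sum $f_N$ of fewer than $2N$ rank one morphisms with $\|f-f_N\|\le4N^{3-K}$. We can take $f_1=0$.*

*Proof.* Fix a parity $\epsilon$. There is an $n$ with $0\le n<N$ such that $D_n>0$ and $D_{n+1}\le N^{1-K}D_n$. Otherwise induction would give $D_N>N^{(1-K)N}$, contradicting Lemma 3.2.

Choose $v_j,\phi_i$ of norm at most $1$ such that the $n\times n$ matrix $G=(\phi_ifv_j)$ has $|\det G|\ge D_n/2$. Put
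$$y_i=\sum_j(G^{-1})_{ji}\,fv_j,\qquad Q_\epsilon=\sum_iy_i\phi_i.$$

Let $v$ and $\phi$ have parity $\epsilon$ and norm at most $1$. By Cramer's rule, $(\phi y_i)\det G$ is the determinant obtained from $G$ by replacing $\phi_i$ with $\phi$. Hence $|\phi y_i|\le2$, and (S3) gives $\|y_i\|\le2$. So $\|Q_\epsilon\|\le2(N-1)$.

By the Schur complement formula, $\big(\phi(1-Q_\epsilon)fv\big)\det G$ is the determinant of size $n+1$ obtained by adjoining $\phi$ and $v$. Therefore
$$|\phi(1-Q_\epsilon)fv|\le2D_{n+1}/D_n\le2N^{1-K}.$$

Do this for both parities and put $f_N=(Q_0+Q_1)f$. By (S3), covectors of parity $\epsilon$ annihilate $Q_{1-\epsilon}$. Thus $\delta(f-f_N)\le2N^{1-K}$, while (3) gives $|f-f_N|_K\le4N$. Lemma 3.1 now gives
$$\|f-f_N\|\le4N^{\,1-K^2/(K+2)}\le4N^{3-K}.\qquad∎$$

**Lemma 3.4.** *A sum $h$ of $r$ rank one morphisms can be rewritten as a sum of at most $r$ rank one morphisms $y\phi$, each with $\|y\|\|\phi\|\le2\|h\|$.*

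*Proof.* For each parity, let $t_1,\dots,t_m$ be a basis of the span $T$ of the vectors of that parity occurring in $h$. By (S3), the supremum of $|\det(\psi_it_j)|$ over covectors of norm at most $1$ is positive. Choose $\psi_i$ attaining at least half of it, and let $z_i\in T$ be the dual basis. Cramer's rule and (S3) give $\|z_i\|\le2$. Summing over both parities, we have $h=\sum z_i(\psi_ih)$. ∎

*Proof of Theorem C.* We may assume $f\ne0$ and rescale so that $|f|_K=1$. By Lemma 3.3,
$$f=\sum_{k\ge1}(f_{2^k}-f_{2^{k-1}}).$$
By Lemma 3.4, the $k$-th summand is a sum of at most $2^{k+2}$ rank one morphisms, each with $\|y\|\|\phi\|=O_K(2^{k(3-K)})$. List these in order. The terms of the $k$-th summand have index $j\le2^{k+3}$, which gives the stated bound. The series converges absolutely because $K>4$.

For the converse, put $s_j=\|y_j\|\|\phi_j\|$ and rescale so that $\sum s_j^p\le1$. For a word $\mathbf j=(j_1,\dots,j_n)$, let $s_{\mathbf j}=\prod s_{j_i}$ and let $m(\mathbf j)$ be the number of its distinct rearrangements. Then $m(\mathbf j)s_{\mathbf j}^p\le1$.

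The vector $y_{j_1}\otimes\dots\otimes y_{j_n}$ generates an $S_n$-module of dimension at most $m(\mathbf j)$. So $P_\lambda$ kills it unless $m(\mathbf j)\ge d_\lambda$, in which case $s_{\mathbf j}\le d_\lambda^{-1/p}$. By (3),
$$\|f^\lambda\|\le d_\lambda\cdot d_\lambda^{-(1-p)/p}\sum_{\mathbf j}s_{\mathbf j}^p\le d_\lambda^{\,2-1/p}.\qquad∎$$

## 4. Proof of Theorem A

Thick morphisms are closed under tensor products and under composition with arbitrary morphisms [ST, §§3, 5]. The identity of $I$ is thick. Apply (1) to the state and costate that define a thick morphism $f$. This gives
$$f=c\,f'\,\kappa,\tag{5}$$
where $f'$ is thick and $c,\kappa$ are tensor products of collars, one for each letter of the target and source respectively. In particular, *every thick morphism is a composite of arbitrarily many thick morphisms.*

Let $\mathbb C\mathsf B$ be the linearization of $\mathsf B$, and extend $Z$ linearly. An *elementary expression* from $X$ to $Y$ has the form
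$$(1_Y\otimes b_1\otimes\dots\otimes b_s)\,u\,(1_X\otimes a_1\otimes\dots\otimes a_r),\qquad r,s\ge0,\tag{6}$$
with states $a_i$, costates $b_j$ and a gluing $u$.

The composite or tensor product of two such expressions is again elementary: create all the states first and apply all the costates last. The new gluing is a product of permutations with $u\otimes1$ and $u'\otimes1$, so its norm is at most $\|u\|_*\|u'\|_*$. The elementary expressions therefore span a symmetric monoidal subcategory $\mathsf L\subset\mathbb C\mathsf B$. It contains all objects and all thick morphisms.

Call a family of seminorms on $\mathsf L$ *admissible for $Z$* if:

* it makes $\mathsf L$ a normed tensor category;
* $|Z(x)|\le\|x\|$ for $x\in\mathsf L(I,I)$;
* $|f|_K<\infty$ for every thick morphism $f$ of $\mathsf B$ and every $K$.

We prove (2)⇒(3) through admissible seminorms, and then (1)⇒(2). The implication (3)⇒(1) is trivial.

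### 4.1. A moderate function has admissible seminorms

Give the expression (6) the *cost* $\|u\|_*\prod w(a_i)\prod w(b_j)$. Let $\|x\|_w$ be the infimum of the total cost over all ways of writing $x$ as a finite sum of elementary expressions. By the preceding discussion, this makes $\mathsf L$ a normed tensor category. Condition (M) gives $|Z(x)|\le\|x\|_w$.

Let $f=(1_Y\otimes b)(t\otimes1_X)$ be thick, with $t:I\to Y\otimes W$. Let $e\le P_\lambda$ be a minimal self-adjoint projection in $\mathbb C[S_n]$. Put
$$\Delta=\frac1{n!}\sum_\pi\pi\otimes\pi\in\mathbb C[S_n\times S_n].$$
The element $\Delta(e\otimes1)\Delta$ is unchanged when $e$ is conjugated by a permutation. The average of these conjugates is $P_\lambda/d_\lambda$. So, in the group $C^*$-algebra,
$$\|(e\otimes1)\Delta\|^2=\|\Delta(e\otimes1)\Delta\|\le1/d_\lambda.$$

Regarded as a state of $Y^{\otimes n}\otimes W^{\otimes n}$, the morphism $t^{\otimes n}$ is fixed by $\Delta$. Hence $ef^{\otimes n}$ has an elementary expression with $n$ copies of $t$ and $n$ copies of $b$, whose gluing is the image of $(e\otimes1)\Delta$ multiplied by permutations. Therefore
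$$\|ef^{\otimes n}\|_w\le d_\lambda^{-1/2}\big(w(t)w(b)\big)^n.$$

Now write $f=f_1\cdots f_k$ with every $f_i$ thick. Then $ef^{\otimes n}=\prod_i(ef_i^{\otimes n})$, and $P_\lambda$ is a sum of $d_\lambda$ projections $e$. Thus
$$\|f^\lambda\|_w\le d_\lambda^{\,1-k/2}C^n,$$
with $C$ independent of $n$ and $\lambda$. Since $k$ is arbitrary, the seminorms are admissible.

### 4.2. Admissible seminorms give a nuclear field theory

We use two standard facts [Pi, Chapters 4 and 7].

* A locally convex space is nuclear if every seminorm in a defining family is bounded by some $\sum s_j|\ell_j(\cdot)|$, with $(s_j)$ summable and the functionals $\ell_j$ equicontinuous.
* On a tensor product with a nuclear factor, the projective and injective topologies coincide.

Specialize $\mathsf L$ at the character $Z$, and pass to the category $\mathcal A'$ of §§2–3. We obtain a contractive tensor functor $F:\mathsf L\to\mathcal A'$ that equals $Z$ on $\mathsf L(I,I)$. By Theorem C, it sends each thick morphism to an absolutely convergent sum of rank one morphisms. We suppress $F$ from the notation. The word "thick" always refers to morphisms of $\mathsf B$.

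Put
$$V(X)=\mathcal A'(I,X)\oplus\mathcal A'(\Pi,X),$$
graded by parity and normed by the sum of the two norms. By (S3), $V(I)$ and $V(\Pi)$ are one-dimensional, so covectors define functionals on $V(X)$. Tensoring vectors gives natural, associative, unital maps $V(X)\otimes V(Y)\to V(X\otimes Y)$. They respect the Koszul symmetry because the self-symmetry of $\Pi$ is $-1$.

*The spaces.* Let $E_0(X)\subset V(X)$ be the span of all $fx$, where $f:U\to X$ is thick and $x\in V(U)$. Give it the seminorms $p_g(x)=\|gx\|$, for thick $g$ with source $X$. Let $E(X)$ be its Hausdorff completion. Then $E(I)=\mathbb C$.

By (5), countably many of the $p_g$ define the topology, so $E(X)$ is a Fréchet space. Write $g=g_1g_2$ with both factors thick, and expand $g_1=\sum y_i\phi_i$. Then
$$p_g(x)\le\sum_i\|y_i\|\,|\phi_ig_2x|,\qquad|\phi_ig_2x|\le\|\phi_i\|\,p_{g_2}(x).$$
So $E(X)$ is nuclear.

*The operators.* Let $h:X\to X'$ be any morphism of $\mathsf B$; it need not lie in $\mathsf L$. Define
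$$E(h)\sum f_ix_i=\sum(hf_i)x_i.$$
For thick $g$ with source $X'$, we have
$$p_g\Big(\sum(hf_i)x_i\Big)=p_{gh}\Big(\sum f_ix_i\Big).$$
So $E(h)$ is well defined on Hausdorff quotients and is continuous. This defines a functor, and $E(M)=Z(M)$ for $M\in\mathsf B(I,I)$.

*The monoidal structure.* Tensoring vectors restricts to a map
$$\mu:E_0(X)\otimes E_0(Y)\to E_0(X\otimes Y).$$
On Hausdorff quotients it is natural for all morphisms of $\mathsf B$, and it is associative, unital and symmetric. It remains to show that it induces an isomorphism $E(X)\widehat\otimes E(Y)\to E(X\otimes Y)$.

By (5), the seminorms $p_{g\otimes g'}$, with $g,g'$ thick, define the topology of the target. Since $p_{g\otimes g'}(\mu(x\otimes x'))\le p_g(x)p_{g'}(x')$, the map $\mu$ is continuous for the projective topology.

For the reverse estimate, factor $g=g_1g_2$ and $g'=g_1'g_2'$ into thick morphisms. Expand $g_1=\sum y_i\phi_i$ and $g_1'=\sum z_j\psi_j$. Let $\alpha,\beta$ be linear functionals of norm at most $1$ on the spaces $V(\cdot)$ in which $g,g'$ take values. For $\zeta\in E_0(X)\otimes E_0(Y)$,
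$$(\alpha g\otimes\beta g')(\zeta)=\sum_{i,j}\alpha(y_i)\beta(z_j)\,(\phi_i\otimes\psi_j)(g_2\otimes g_2')\mu(\zeta).$$
The right side is bounded by $C\,p_{g_2\otimes g_2'}(\mu\zeta)$, with $C$ independent of $\alpha,\beta,\zeta$. By Hahn–Banach, the supremum of the modulus of the left side is the injective tensor product of $p_g$ and $p_{g'}$, evaluated at $\zeta$. Thus the topology induced by $\mu$ lies between the injective and projective topologies. By nuclearity it equals both.

Finally, $\mu$ has dense image. By (5), a thick morphism $f:U\to X\otimes Y$ can be written as $(h_1h_2\otimes h_1'h_2')f'$, where all five morphisms are thick and $h_1,h_1'$ have targets $X,Y$. Expand $h_2=\sum y_i\phi_i$ and $h_2'=\sum z_j\psi_j$. Then
$$fx=\sum_{i,j}\big((\phi_i\otimes\psi_j)f'x\big)\;\mu(h_1y_i\otimes h_1'z_j).$$
The coefficients are scalars. The series converges in $V(X\otimes Y)$, and hence in every $p_g$. So $E$ is a field theory with partition function $Z$.

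### 4.3. Partition functions are moderate

Let $E$ be any field theory. For a continuous seminorm $p$ on a locally convex space $X$, write $X_p$ for the associated Banach space.

Consider a thick map $T=(1\otimes b)(t\otimes1):X\to Y$ of complete locally convex spaces, with $t\in Y\widehat\otimes W$. Choose continuous seminorms with $|b(z\otimes x)|\le q(z)p(x)$. For every continuous seminorm $r$ on $Y$, the image of $t$ in $Y_r\widehat\otimes W_q$ exhibits the induced map $X_p\to Y_r$ as nuclear. In particular, $T$ factors continuously through $X_p$. It follows that a composite of two thick maps factors through a nuclear map of Banach spaces.

By (5), every thick $f$ in $\mathsf B$ therefore has an expansion
$$E(f)=\sum_is_i\,\phi_i(\cdot)\,y_i,$$
with $s_i>0$, $\sum s_i\le1$, the $\phi_i$ equicontinuous and the $y_i$ bounded. Since $E(f)$ is even, we may take $\phi_i$ and $y_i$ homogeneous of equal parity.

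Fix a colour $Y$ and expand its collars in this way:
$$E(c_n^Y)=\sum_is_{ni}\,\phi_{ni}(\cdot)\,y_{ni},\qquad E(\kappa_m^Y)=\sum_jt_{mj}\,\psi_{mj}(\cdot)\,z_{mj}.$$
Here $y_{ni}\in E(Y)$ and $\psi_{mj}\in E(Y)'$. The numbers
$$\alpha_k=1+\max_{m,n\le k}\ \sup_{i,j}|\psi_{mj}(y_{ni})|$$
are finite, and $|\psi_{mj}(y_{ni})|\le\alpha_m\alpha_n$.

Let $H_Y$ be the $\ell^2$ space on the pairs $(m,j)$, graded by the parity of $\psi_{mj}$. Put $\gamma_{mj}=2^{-m}\alpha_m^{-1}t_{mj}^{1/2}$, and define
$$\hat y_{ni}=\big(\gamma_{mj}\psi_{mj}(y_{ni})\big)_{m,j}\in H_Y,\qquad\hat\psi_{mj}(x)=\gamma_{mj}^{-1}x_{mj}.$$
These have the same parities as $y_{ni}$ and $\psi_{mj}$, and
$$\|\hat y_{ni}\|\le\alpha_n,\qquad\hat\psi_{mj}(\hat y_{ni})=\psi_{mj}(y_{ni}).\tag{7}$$

Choose a factorization (1) for each state and each costate. Suppressing the colours from the notation, we obtain
$$E(a)=\sum_{\mathbf i}A_{\mathbf i}\bigotimes_{l=1}^ks_{n_li_l}\,y_{n_li_l},\qquad E(b)=\sum_{\mathbf j}B_{\mathbf j}\bigotimes_{l=1}^kt_{m_lj_l}\,\psi_{m_lj_l},$$
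with bounded scalar families $A_{\mathbf i}$ and $B_{\mathbf j}$. Define $\hat a$ and $\hat b$ by putting hats on the $y$ and the $\psi$.

The series for $\hat a$ converges absolutely in the Hilbert tensor product $H_{Y_1}\otimes\dots\otimes H_{Y_k}$. The series for $\hat b$ is orthogonal, and its terms have norm $O(\prod_lt_{m_lj_l}^{1/2})$. So it converges in the dual Hilbert space.

The value of $Z$ on a glued collection of pieces is an absolutely convergent series in these coefficients, the numbers $\psi(y)$, and Koszul signs. By (7),
$$Z\big((b_1\otimes\dots\otimes b_s)\pi(a_1\otimes\dots\otimes a_r)\big)=(\hat b_1\otimes\dots\otimes\hat b_s)\,\pi\,(\hat a_1\otimes\dots\otimes\hat a_r).\tag{8}$$
On the right, $S_n$ acts with Koszul signs on $(\bigoplus_YH_Y)^{\otimes n}$. This action is unitary. Hence (M) holds with $w(a)=\|\hat a\|$ and $w(b)=\|\hat b\|$. This completes the proof of Theorem A. ∎

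## 5. Proof of Theorem B

In the reflection positive case, the maximum of (2) over $J$ is a common weight. So in either case §4.1 gives seminorms $\|\cdot\|_0$ on $\mathsf L$ that are admissible for every $Z_\tau$ with $\tau\in J$.

Fix $\tau_0\in\Omega$. An interval has positive harmonic measure, so the two-constants theorem [Ra, §4.3] gives a compact set $L\subset\Omega$ and $0<\theta<1$ such that
$$|h(\tau_0)|\le\big(\max_J|h|\big)^\theta\big(\max_L|h|\big)^{1-\theta}\tag{9}$$
for every holomorphic function $h$ on $\Omega$.

Define $\|\cdot\|_1$ as in §4.1, using a stability weight for $L$ and replacing $\|u\|_*$ by $\sum|u_\pi|$. This also makes $\mathsf L$ a normed tensor category, and $|Z_\tau(x)|\le\|x\|_1$ for $\tau\in L$. Put
$$\|x\|_\theta=\inf\Big\{\sum_i\|x_i\|_0^\theta\,\|x_i\|_1^{1-\theta}\ :\ x=\sum_ix_i\text{ a finite sum}\Big\}.$$
These seminorms again make $\mathsf L$ a normed tensor category. Applying (9) to $\tau\mapsto Z_\tau(x_i)$ gives $|Z_{\tau_0}(x)|\le\|x\|_\theta$.

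For thick $f$ and any $K$, admissibility of $\|\cdot\|_0$ and (3) give
$$\|f^\lambda\|_\theta\le\big(C_{f,K}^n\,d_\lambda^{-K}\big)^\theta\big(d_\lambda\|f\|_1^n\big)^{1-\theta}.$$
The exponent $1-\theta-\theta K$ of $d_\lambda$ tends to $-\infty$ with $K$. So $\|\cdot\|_\theta$ is admissible for $Z_{\tau_0}$, and §4.2 constructs the field theory. ∎

## 6. Continuity and ungraded theories

The definition in [ST] imposes no continuity in the bordism, but our construction can supply it. We state the result for states, since every Riemannian bordism can be read as a state.

**Proposition 6.1.** *Let $Z$ be moderate with weight $w$. The theory in Theorem A(3) can be chosen to have the following property. Let $(a_z)$ be any family of states of an object $X$, with $w(a_z)$ locally bounded. If $z\mapsto Z(ba_z)$ is continuous for every costate $b$, then $z\mapsto E(a_z)$ is continuous. The same holds with "holomorphic" in place of "continuous".*

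*Proof.* Let $F:\mathsf L\to\mathcal A'$ be the functor obtained from $\|\cdot\|_w$ in §4.2. Let $\mathcal D$ be the reduced category obtained by taking the Hausdorff completion of each morphism space of $\mathsf L$ for the seminorm $\|F(\cdot)\|$.

Let $\mathcal N$ consist of the morphisms $f$ of $\mathcal D$ such that $b(f\otimes1_W)a=0$ for all $W$ and all states $a$ and costates $b$ of $\mathcal D$. This is a closed tensor ideal, and $\mathcal N(I,I)=0$. By density, a state of $\mathcal D$ lies in $\mathcal N$ exactly when all costates of $\mathsf B$ annihilate it.

Pull the quotient norms of $\mathcal D/\mathcal N$ back to seminorms $\|\cdot\|'$ on $\mathsf L$. They are at most $\|\cdot\|_w$, and they equal $|Z|$ on $\mathsf L(I,I)$. So they are admissible. Construct $E$ from them. Then $p_g(E(x))\le\|gx\|'$ for every linear combination $x$ of states.

Fix a thick $g:X\to U$. Since $F(g)$ is a norm limit of finite sums of rank one morphisms, the elements $g(a_z-a_{z_0})$, for $z$ near $z_0$, form a relatively compact subset of $\mathcal D(I,U)$. Every cluster point as $z\to z_0$ is annihilated by all costates, so it lies in $\mathcal N$. Hence $\|g(a_z-a_{z_0})\|'\to0$. This proves continuity.

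In the holomorphic case, $z\mapsto ga_z$ is thus continuous in the Banach space $(\mathcal D/\mathcal N)(I,U)$. Its integrals around small triangles in any complex coordinate are annihilated by all costates, so they vanish. Morera's theorem finishes the proof. ∎

**Proposition 6.2.** *A multiplicative $Z$ is the partition function of a purely even field theory if and only if it has admissible seminorms with $\|\Lambda^nf\|^{1/n}\to0$ for every thick $f$.*

*Proof.* Given such seminorms, carry out §4.2. An odd vector $v$ satisfies $(fv)^{\otimes n}=(\Lambda^nf)v^{\otimes n}$. By (S1), $fv=0$ for every thick $f$. So all the spaces $E_0(X)$ are even.

Conversely, for an even theory the Hilbert spaces in §4.3 can be taken even. Redefine the cost of (6) to be the operator norm of the same expression formed with $\hat a_i$ and $\hat b_j$. This cost is submultiplicative and is at most the old cost. By (8), it bounds $|Z|$ on expressions from $I$ to $I$. So the resulting seminorms are admissible.

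For thick $f$, the operator $\hat f=(1\otimes\hat b)(\hat t\otimes1)$ is compact. The seminorm of $\Lambda^nf$ is at most $\|\Lambda^n\hat f\|$, which is the product of the $n$ largest singular values of $\hat f$. Its $n$-th root tends to zero. ∎

## 7. A question of Stolz and Teichner

A complete locally convex space $X$ has the *trace property* of [ST] if, for $t\in X\widehat\otimes W$ and continuous $b:W\widehat\otimes X\to\mathbb C$, the number $b(s_{X,W}t)$ depends only on the operator $(1\otimes b)(t\otimes1)$. Here $s_{X,W}$ switches the factors. Stolz and Teichner ask for a space that has the trace property but not the approximation property. There is none.

**Proposition 7.1.** *The trace property implies the approximation property.*

*Proof.* Suppose that $X$ lacks the approximation property. By Hahn–Banach, there is a functional $\ell$ on the continuous operators of $X$ that is continuous for the compact-open topology, vanishes on finite rank operators, and has $\ell(1_X)=1$. Thus
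$$|\ell(g)|\le\sup_{(x,\phi)\in T}|\phi(gx)|,\qquad T=C\times U^\circ,$$
where $C\subset X$ is compact and $U^\circ$ is the weak-$*$ compact polar of a neighbourhood of zero. The functions $(x,\phi)\mapsto\phi(gx)$ are continuous on $T$, by equicontinuity of $U^\circ$. The Hahn–Banach and Riesz theorems give a complex measure $\nu$ on $T$ with $\ell(g)=\int\phi(gx)\,d\nu$.

Put $W=L^1(|\nu|)$ and $b(h\otimes y)=\int h\,\phi(y)\,d\nu$. This is continuous on $W\widehat\otimes X$. The coordinate function $x:T\to X$ is the uniform limit of a net of Borel simple functions $\sum x_i1_{T_i}$. The tensors $\sum x_i\otimes1_{T_i}$ form a Cauchy net for the projective topology. Let $t\in X\widehat\otimes W$ be its limit, and let $f=(1\otimes b)(t\otimes1)$.

For $y\in X$ and $\psi\in X'$,
$$\psi(fy)=\int\psi(x)\phi(y)\,d\nu=\ell\big(\psi(\cdot)y\big)=0.$$
So $f=0$. On the other hand, $b(s_{X,W}t)=\int\phi(x)\,d\nu=1$. The choice $t=0$ gives the same operator and the number $0$, so the trace property fails. ∎
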